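\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphism groups and arithmetic equivalence]{Automorphism groups under arithmetic equivalence and isospectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}


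\begin{abstract}
Any finitely many finite groups are the automorphism groups of number fields sharing their zeta function, adele ring, unit group and class group. They are also the automorphism groups of curves with isomorphic Jacobians over any given field, and the isometry groups of isospectral closed hyperbolic manifolds of any given dimension $n \geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers the following question: {\it if two number fields have the same Dedekind zeta function, how are their automorphism groups related?} Some relation may be expected. A Galois number field is determined by its zeta function and, in general, the zeta function determines both the Galois closure and the largest Galois subfield \cite{Per77}. The question has two geometric counterparts. The automorphism group of a curve of genus at least $2$ can be read from its polarized Jacobian, and one may ask what is left of it when the polarization is forgotten. The isometry group of a closed hyperbolic manifold acts on the eigenspaces of the Laplacian, and one may ask what the spectrum says about it.

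For a single object, there is no restriction on the group. Every finite group is the automorphism group of a number field, by work of E.~Fried and Koll\'ar \cite{FK78} and M.~Fried \cite{Fri80}. Takahashi \cite{Tak80} replaced the base field $\Qq$ by any global field, and Legrand and Paran \cite{LP18} by any Hilbertian field. For curves, the corresponding result is due to Greenberg \cite{Gre74} over $\Cc$, to Madden and Valentini \cite{MV83} over algebraically closed fields, and to Bragg \cite{Bra23} over all fields. For closed hyperbolic $n$-manifolds, it is due to Greenberg for $n=2$, to Kojima \cite{Koj88} for $n=3$, and to Belolipetsky and Lubotzky \cite{BL05} for all $n$.

A second line of work, going back to Gassmann \cite{Gas26} and Sunada \cite{Sun85}, produces distinct objects with the same invariants. From a group theoretic example of Scott \cite{Sco93}, Prasad \cite{Pra17} obtained distinct number fields with the same zeta function and class group, and distinct curves with isomorphic Jacobians; see also \cite{Sut21}. Arapura, Katz, McReynolds and Solapurkar \cite{AKMS19} obtained large families of isospectral hyperbolic manifolds with the same integral cohomology groups. These constructions do not prescribe the automorphism groups.

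For graphs, Babai \cite{Bab78} showed that any finitely many finite groups are the automorphism groups of cospectral graphs. To our knowledge, the analogous statement was not known in any of the three settings above. We prove it in all three.

\begin{theorem} \label{thm:fields}
Let $G_1,\dots,G_r$ be finite groups and $k$ a Hilbertian field. There are pairwise non-isomorphic finite separable extensions $K_1,\dots,K_r$ of $k$ such that $\Aut(K_i/k) \cong G_i$ for each $i$ and the $k$-tori $\Res_{K_i/k}\Gm$ are all isomorphic. If $k$ is a number field, the $K_i$ may moreover be chosen with the same zeta function and with isomorphic adele rings, unit groups and class groups.\footnote{For $r \geq 2$, none of the extensions $K_i/k$ can be Galois, so the theorem has no bearing on the Inverse Galois Problem.}
\end{theorem}

\begin{theorem} \label{thm:curves}
Let $G_1,\dots,G_r$ be finite groups and $k$ any field. There are curves $C_1,\dots,C_r$ over $k$, pairwise non-isomorphic over $\overline{k}$, whose Jacobians are isomorphic as abelian varieties over $k$ and such that, for each $i$,
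$$\Aut_k(C_i)=\Aut_{\overline{k}}(C_i) \cong G_i.$$
\end{theorem}

\begin{theorem} \label{thm:manifolds}
Let $G_1,\dots,G_r$ be finite groups and $n \geq 2$. There are pairwise non-isometric closed hyperbolic $n$-manifolds $M_1,\dots,M_r$ which are isospectral on differential forms of every degree, have isomorphic integral cohomology groups, and satisfy $\Isom(M_i) \cong G_i$ for each $i$.
\end{theorem}

For instance, every finite group is the isometry group of a closed hyperbolic $n$-manifold which is isospectral to one without any symmetry. The case $r=1$ recovers the realization results recalled above. The degrees, genera and volumes that we obtain are very large, and we do not determine the smallest possible ones.

The main step is to realize a finite group $\Gamma$ so that the automorphisms of {\it all} the quotients by subgroups of $\Gamma$ are controlled at once. This is done in Propositions \ref{prop:curves} and \ref{prop:manifolds}.

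\vspace{3mm}

\noindent
{\it Notation.} The letter $k$ stands for a field, $\overline{k}$ for an algebraic closure, and $\Gamma$ for a finite group. The normalizer of a subgroup $H$ is written $N_\Gamma(H)$. Curves are smooth, projective and geometrically connected, and $g(Y)$ is the genus of a curve $Y$. Manifolds are connected and free groups have finite rank.

\section{Preliminaries}

\subsection{Equivalent subgroups}

Call two subgroups $H$ and $H'$ of $\Gamma$ {\it equivalent} if the following two conditions hold:

\vspace{1mm}

\noindent
(a) the $\Zz[\Gamma]$-modules $\Zz[\Gamma/H]$ and $\Zz[\Gamma/H']$ are isomorphic,

\noindent
(b) for every solvable subgroup $R$ of $\Gamma$, the $R$-sets $\Gamma/H$ and $\Gamma/H'$ are isomorphic.

\vspace{1mm}

The next lemma is known \cite{Sun85, Pra17, AKMS19, Sut21}. We include the short proof.

\begin{lemma} \label{lem:equivalent}
Let $H$ and $H'$ be equivalent subgroups of $\Gamma$.

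\noindent
{\rm (1)} Let $F/k$ be a finite separable extension and $L/F$ a Galois extension with group $\Gamma$. Put $K=L^H$ and $K'=L^{H'}$. The $k$-tori $\Res_{K/k}\Gm$ and $\Res_{K'/k}\Gm$ are isomorphic. If $k$ is a number field, $K$ and $K'$ have the same zeta function and isomorphic adele rings, unit groups and class groups.

\noindent
{\rm (2)} If $\Gamma$ acts faithfully on a curve $Y$ over $k$, the Jacobians of $Y/H$ and $Y/H'$ are isomorphic over $k$.

\noindent
{\rm (3)} If $\Gamma$ acts freely and isometrically on a closed Riemannian manifold $M$, then $M/H$ and $M/H'$ are isospectral on forms of every degree and have isomorphic integral cohomology groups.
\end{lemma}

\begin{proof}
(1) The character lattice of $T=\Res_{K/k}\Gm$ is obtained from $\Zz[\Gamma/H]$ by inducing from the absolute Galois group of $F$ to that of $k$. So the two tori are isomorphic by (a). Suppose that $k$ is a number field. The zeta function of $K$ is the Artin $L$-function of this lattice. Let $\mathbb{A}_f$ be the ring of finite adeles of $k$ and $U$ the maximal compact subgroup of $T(\mathbb{A}_f)$. The unit group of $K$ is $T(k) \cap U$ and its class group is $T(\mathbb{A}_f)/T(k)U$, so both depend only on $T$. The decomposition groups of $L/F$ are solvable. Hence (b) gives $K \otimes_F F_v \cong K' \otimes_F F_v$ for every place $v$ of $F$. At finite places these isomorphisms respect the maximal orders, so together they identify the adele rings.

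(2) The group of divisors of $Y/H$ over $\overline{k}$ is the module of coinvariants
$$\Div(Y_{\overline{k}})_H=\Div(Y_{\overline{k}}) \otimes_{\Zz[\Gamma]} \Zz[\Gamma/H].$$
Thus a $\Gamma$-homomorphism $\Zz[\Gamma/H] \to \Zz[\Gamma/H']$ induces a map on divisors, compatibly with composition. Such a homomorphism is an integral combination of double coset operators. Each of these acts on divisors by pull-back to a curve $Y/(H \cap \gamma H' \gamma^{-1})$ followed by push-forward to $Y/H'$, and so induces a $k$-homomorphism of Jacobians. Mutually inverse isomorphisms of modules give homomorphisms of Jacobians which are mutually inverse on $\overline{k}$-points, hence mutually inverse.

(3) For a $\Zz[\Gamma]$-module $V$, we have $V^H=\Hom_\Gamma(\Zz[\Gamma/H],V)$. Thus $V^H \cong V^{H'}$, naturally in $V$. Apply this to the eigenspaces of the Laplacian and to the singular cochain complex of $M$.
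\end{proof}

\subsection{Rigid actions}

Call a faithful action of $\Gamma$ on a curve $Y$ over $k$ {\it rigid} if, for all subgroups $H$ and $H'$, every $\overline{k}$-isomorphism $Y/H \to Y/H'$ is induced by some $\gamma \in \Gamma$ with $\gamma H \gamma^{-1}=H'$. We use the same word for a free isometric action on a Riemannian manifold $M$, with isometries $M/H \to M/H'$ in place of isomorphisms. We also use it for a faithful action on a finite separable extension $L/k$, with $k$-isomorphisms $L^H \to L^{H'}$.

For a rigid action of any of these kinds, the object attached to $H$ has automorphism group $N_\Gamma(H)/H$, and non-conjugate subgroups give non-isomorphic objects. In the case of curves, all the automorphisms are defined over $k$.

Rigidity passes from curves to fields by specialization, as automorphism groups do in \cite{LP18}.

\begin{proposition} \label{prop:specialization}
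If $k$ is Hilbertian and $\Gamma$ has a rigid action on a curve $Y$ over $k$, then $\Gamma$ has a rigid action on a finite separable extension of $k$.
\end{proposition}

\begin{proof}
Choose $t \in k(Y)^\Gamma$ such that $k(Y)/k(t)$ is finite and separable, and let $W$ be the Galois group of the Galois closure of this extension. For $H \leq \Gamma$, let $W_H$ be the subgroup fixing $k(Y)^H$. In particular, $W_\Gamma/W_1=\Gamma$. If $w \in W$ conjugates $W_H$ onto $W_{H'}$, it restricts to a $k$-isomorphism $k(Y)^H \to k(Y)^{H'}$. By rigidity, this isomorphism is the identity on $k(Y)^\Gamma$. Hence $w \in W_\Gamma$.

Since $k$ is Hilbertian, $W$ is the Galois group of an extension $N/k$ \cite[Lemma 13.1.1]{FJ08}. The group $\Gamma$ acts faithfully on $L=N^{W_1}$. A $k$-isomorphism $L^H \to L^{H'}$ extends to an element of $W$ conjugating $W_H$ onto $W_{H'}$, and we have just seen that this element lies in $W_\Gamma$.
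\end{proof}

\subsection{A group theoretic result}

Put $S=\PSL_2(\Ff_{29})$. By Dickson's classification, $S$ has two conjugacy classes of subgroups isomorphic to $A_5$. These subgroups are maximal, hence self-normalizing, and an automorphism of $S$ exchanges the two classes. Fix representatives $A$ and $B$. Scott \cite{Sco93} proved that
\begin{equation} \label{eq:scott}
\Zz[S/A] \cong \Zz[S/B] \quad \text{as } \Zz[S]\text{-modules}.
\end{equation}
Moreover, as noted in \cite{Sut21}, the numbers of fixed points satisfy
\begin{equation} \label{eq:marks}
|(S/A)^R|=|(S/B)^R| \quad \text{for every solvable } R \leq S.
\end{equation}
Indeed, both sides vanish unless $R$ is isomorphic to a proper subgroup of $A_5$. It is therefore enough to see that $S$ has only one conjugacy class of subgroups of each such type. As $|S|=2^2 \cdot 3 \cdot 5 \cdot 7 \cdot 29$, the subgroups of order $3$, $4$ and $5$ are Sylow subgroups. The subgroups isomorphic to $A_4$ are the normalizers of the Sylow $2$-subgroups, which also shows that all involutions are conjugate. Finally, a dihedral subgroup of order $6$ or $10$ is a Hall subgroup of the normalizer of a Sylow $3$- or $5$-subgroup, and this normalizer is dihedral of order $30$.

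Direct products of Scott's example are used in \cite{AKMS19}. We let an auxiliary group permute the factors.

\begin{proposition} \label{prop:group}
Given finite groups $G_1,\dots,G_r$, there are a finite group $\Gamma$ and subgroups $H_1,\dots,H_r$, pairwise equivalent and pairwise non-conjugate, such that $N_\Gamma(H_i)/H_i \cong G_i$ for each $i$.
\end{proposition}

\begin{proof}
Let $P=G_1 \times \dots \times G_r$ act on
$$\Omega=G_1 \sqcup \dots \sqcup G_r \sqcup \{*_1,\dots,*_r\},$$
by left translation through the $j$-th factor on $G_j$, and trivially on the points $*_j$. Let $\Omega_i$ consist of $*_i$ and the identity elements of the groups $G_j$ with $j \neq i$. The stabilizer of $\Omega_i$ in $P$ is $G_i$, and no element of $P$ maps $\Omega_i$ onto $\Omega_j$ if $i \neq j$. Put
$$\Gamma=S^\Omega \rtimes P, \qquad H_i=B^{\Omega_i} \times A^{\Omega \setminus \Omega_i} \leq S^\Omega.$$

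Let $s \in S^\Omega$ and $\pi \in P$. Since $A$ and $B$ are self-normalizing and not conjugate, $s\pi$ conjugates $H_i$ onto $H_j$ if and only if $\pi(\Omega_i)=\Omega_j$ and $s \in H_j$. Thus the $H_i$ are pairwise non-conjugate and $N_\Gamma(H_i)=H_i \rtimes G_i$.

The module $\Zz[\Gamma/H_i]$ is induced from the $S^\Omega$-module $\Zz[S^\Omega/H_i]$, which is an external tensor product of copies of $\Zz[S/A]$ and $\Zz[S/B]$. By \eqref{eq:scott}, its isomorphism class does not depend on $i$.

Let $R \leq \Gamma$ be solvable. If $R \not\subseteq S^\Omega$, then $R$ has no fixed point in $\Gamma/H_i$. Otherwise, let $R_\omega$ be its projection to the factor indexed by $\omega$. By \eqref{eq:marks},
$$|(\Gamma/H_i)^R|=|P| \prod_{\omega \in \Omega}|(S/A)^{R_\omega}|,$$
which does not depend on $i$ either. A finite $R$-set is determined by the numbers of fixed points of the subgroups of $R$, so condition (b) holds.
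\end{proof}

\section{Proof of Theorems \ref{thm:fields} and \ref{thm:curves}}

Take $\Gamma$ and $H_1,\dots,H_r$ as in Proposition \ref{prop:group}. If $\Gamma$ has a rigid action on a curve $Y$ over $k$, the curves $C_i=Y/H_i$ satisfy Theorem \ref{thm:curves}, by Lemma \ref{lem:equivalent}. If $k$ is also Hilbertian, Proposition \ref{prop:specialization} gives a rigid action on a field $L$, and the fields $K_i=L^{H_i}$ satisfy Theorem \ref{thm:fields}. Both theorems therefore follow from the next statement.

\begin{proposition} \label{prop:curves}
For every field $k$, every finite group $\Gamma$ has a rigid action on a curve over $k$.
\end{proposition}

The proof combines two known devices. One is to embed $\Gamma$ in a symmetric group and to remove unwanted automorphisms with a non-normal cubic extension, as in \cite{LP18}. The other is to single out a subfield by Castelnuovo's inequality, as in \cite{MV83}.

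\begin{proof}
We shall construct an action whose quotient has genus at least $2$. Isomorphisms between curves of genus at least $2$ do not change under an extension of algebraically closed fields. So we may assume that $k$ is a prime field, and in particular perfect.

Every symmetric group is the Galois group of an extension of $k(t)$ which is regular over $k$ \cite[\S16.2]{FJ08}. Hence $\Gamma$ acts faithfully on some curve $Y$ over $k$. Put $X=Y/\Gamma$ and let $\pi_H:Y/H \to X$ be the natural map. Call a closed point of $X$ {\it good} if $Y \to X$ is unramified over it.

Let $f \in k(X)$ have simple zeros at $m \geq 1$ good points. The polynomial
$$Z^3+fZ+f$$
is Eisenstein at the geometric points of $Y$ above them. So it is irreducible over $\overline{k}(Y)$, and it is separable because its derivative is non-zero. Let $z$ be a root and $Y_f$ the curve with function field $k(Y)(z)$. Extend the action of $\Gamma$ to $Y_f$ by letting it fix $z$. For each $H \leq \Gamma$, we get a separable morphism of degree $3$
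$$q_H:Y_f/H \to Y/H.$$

\begin{lemma} \label{lem:cubic}
{\rm (1)} The morphism $q_H$ is totally ramified over every geometric point lying above a good simple zero of $f$. It is not totally ramified over any geometric point where $f$ takes the value $1$.

\noindent
{\rm (2)} We have $g(Y_f/H) \geq m-2$.

\noindent
{\rm (3)} If $f$ has a simple pole at a good point, then $q_H$ has no non-trivial deck transformation over $\overline{k}$.
\end{lemma}

\begin{proof}
The first claim in (1) is the Eisenstein property. For the second, $Z^3+Z+1$ is not the cube of a linear polynomial in any characteristic, so it has two distinct roots and Hensel's lemma applies. The Riemann--Hurwitz formula now gives $2g(Y_f/H)-2 \geq -6+2m$, which is (2). Above a good simple pole of $f$, the Newton polygon shows that one root of the cubic has valuation $0$ and two have valuation $-1/2$. The ramification indices there are $1$ and $2$, so $q_H$ is not Galois over $\overline{k}$. As its degree is prime, (3) follows.
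\end{proof}

Take $m=4$ and replace $Y$ by $Y_f$. By Lemma \ref{lem:cubic}(2), we may thus assume that $g(X) \geq 2$. Let $\mathcal{B}$ be the set of all $\overline{k}$-isomorphisms $\alpha:Y/H \to Y/H'$, for all pairs of subgroups $H$ and $H'$, such that $\pi_{H'} \circ \alpha \neq \pi_H$. This set is finite, since all the curves involved have genus at least $2$. We want to choose $f$ so that no element of $\mathcal{B}$ lifts to the cubic covers.

\begin{lemma} \label{lem:move}
Let $\alpha:Y/H \to Y/H'$ belong to $\mathcal{B}$. For infinitely many geometric points $y$ of $Y/H$, the points $\pi_H(y)$ and $\pi_{H'}(\alpha(y))$ lie over different closed points of $X$.
\end{lemma}

\begin{proof}
Suppose that there are only finitely many such $y$. Let $\Sigma$ be a non-empty finite set of closed points of $X$ containing the two points attached to each of them, as well as every point which is not good. If $a \in k(X)^\times$ has no zero and no pole in $\Sigma$, the functions $a \circ \pi_H$ and $a \circ \pi_{H'} \circ \alpha$ have the same divisor. They are therefore proportional.

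Let $h \in k(X)^\times$ vanish on $\Sigma$, and put $u=h \circ \pi_H$ and $v=h \circ \pi_{H'} \circ \alpha$. Taking for $a$ the functions $1+h$, $1+h^2$ and $1+h+h^2$, we get constants $c_1,c_2,c_3$ with
\begin{gather*}
1+v=c_1(1+u), \qquad 1+v^2=c_2(1+u^2),\\
1+v+v^2=c_3(1+u+u^2).
\end{gather*}
As $u$ is not constant, comparing coefficients gives $c_1=c_2=c_3=c_1+c_2-1$. So $c_1=1$ and $u=v$. Every element of $k(X)^\times$ is a quotient of two such functions $h$. Hence $\pi_H=\pi_{H'} \circ \alpha$, contrary to the definition of $\mathcal{B}$.
\end{proof}

Using Lemma \ref{lem:move}, choose a point $y_\alpha$ for each $\alpha \in \mathcal{B}$ in turn. Let $P_\alpha$ and $Q_\alpha$ be the closed points of $X$ under $y_\alpha$ and $\alpha(y_\alpha)$. We can arrange that all the points $P_\alpha$ and $Q_\alpha$ are good and pairwise distinct. By weak approximation, there is $f \in k(X)$ such that:

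\vspace{1mm}

\noindent
(i) $f$ has a simple zero at each $P_\alpha$ and takes the value $1$ at each $Q_\alpha$,

\noindent
(ii) $f$ has simple zeros at $6g(Y)+7$ further good points,

\noindent
(iii) $f$ has a simple pole at some good point.

\vspace{1mm}

We claim that the action on $Y_f$ is rigid. Let $\beta:Y_f/H \to Y_f/H'$ be a $\overline{k}$-isomorphism. The morphisms $q_H$ and $q_{H'} \circ \beta$ define two subfields of index $3$ of $\overline{k}(Y_f/H)$. If they were distinct, they would generate this field, and Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti09} would give
$$g(Y_f/H) \leq 3g(Y/H)+3g(Y/H')+4 \leq 6g(Y)+4.$$
This is excluded by (ii) and Lemma \ref{lem:cubic}(2). Therefore $q_{H'} \circ \beta=\alpha \circ q_H$ for some isomorphism $\alpha:Y/H \to Y/H'$.

Suppose that $\alpha \in \mathcal{B}$. By (i) and Lemma \ref{lem:cubic}(1), $q_H$ is totally ramified over $y_\alpha$, while $q_{H'}$ is not totally ramified over $\alpha(y_\alpha)$. This is impossible, as $\beta$ is an isomorphism. So $\alpha$ is an isomorphism over $X$. By Galois theory, it is induced by some $\gamma \in \Gamma$ with $\gamma H \gamma^{-1}=H'$. The isomorphism $Y_f/H \to Y_f/H'$ induced by $\gamma$ also lifts $\alpha$, so it equals $\beta$ by (iii) and Lemma \ref{lem:cubic}(3).
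\end{proof}

\section{Proof of Theorem \ref{thm:manifolds}}

In view of Lemma \ref{lem:equivalent} and Proposition \ref{prop:group}, we can take $M_i=M/H_i$, where $M$ is given by the next statement.

\begin{proposition} \label{prop:manifolds}
For every $n \geq 2$, every finite group $\Gamma$ has a rigid free isometric action on a closed hyperbolic $n$-manifold $M$.
\end{proposition}

As in \cite{BL05}, we work inside a maximal non-arithmetic lattice and use free quotients of its subgroups of finite index. The subgroup counting of that paper is replaced by an explicit construction.

\begin{proof}
Gromov and Piatetski-Shapiro \cite{GPS88} constructed a cocompact non-arithmetic lattice in $\Isom(\Hh^n)$ together with a hyperplane $P$ on which its stabilizer acts cocompactly.\footnote{For $n=2$, take any cocompact non-arithmetic lattice and the axis of a hyperbolic element.} By Margulis' theorem \cite[Chapter IX]{Mar91}, the commensurator $\Lambda$ of this lattice is again a lattice. Consequently, if $\Pi$ and $\Pi'$ are torsion-free subgroups of finite index of $\Lambda$, every isometry $\Pi\backslash\Hh^n \to \Pi'\backslash\Hh^n$ is induced by some $\lambda \in \Lambda$ with $\lambda\Pi\lambda^{-1}=\Pi'$.

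We first show that free quotients detect the torsion of $\Lambda$. The use of congruences to separate hyperplanes and to produce free quotients goes back to \cite{Mil76, Lub96}; see also \cite{BHW11}.

\begin{lemma} \label{lem:tree}
Let $\tau \in \Lambda$ be trivial or of prime order. There are a normal subgroup $\Delta$ of finite index in $\Lambda$ and a surjection of $\Delta$ onto a non-abelian free group $E$ such that, if $\tau \neq 1$, the composite map $\Delta \to E^{\rm ab}$ is not invariant under conjugation by $\tau$.
\end{lemma}

\begin{proof}
In the hyperboloid model, write $P=e^\perp$ with $\langle e,e \rangle=1$. For $v,w \in \Lambda e$, the hyperplanes $v^\perp$ and $w^\perp$ cross if and only if $|\langle v,w \rangle|<1$. Since the stabilizer of $P$ acts cocompactly on $P$, the family $\Lambda P$ is locally finite, and its members meeting $P$ form finitely many orbits under this stabilizer. Hence the set
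$$\Theta=\{\langle v,w \rangle : v,w \in \Lambda e\} \cap (-1,1)$$
is finite. Let $\mathcal{O} \subset \Rr$ be a finitely generated ring containing the coordinates of $e$ and the entries of all elements of $\Lambda$. Any finite set of non-zero elements of $\mathcal{O}$ is disjoint from some ideal $I$ of finite index. The kernel $\Lambda(I)$ of reduction modulo $I$ is normal and of finite index in $\Lambda$.

There is $u \in \Lambda e$ such that the hyperplanes $(\sigma u)^\perp$, for $\sigma \in \langle\tau\rangle$, are pairwise disjoint. To see this when $\tau \neq 1$, take a loxodromic element of $\Lambda$ whose attracting point is not fixed by $\tau$ and whose repelling point is not in the boundary of $P$, and apply a high power of it to $e$. Choose $I$ containing none of the non-zero numbers $\langle v,w \rangle-\vartheta$, with $v,w \in \langle\tau\rangle u$ and $\vartheta \in \Theta$. For such $v,w$ and for $\delta \in \Lambda(I)$, we have $\langle v,\delta w \rangle \equiv \langle v,w \rangle \pmod I$, so $\langle v,\delta w \rangle \notin \Theta$. Thus the orbit of $u^\perp$ under $\Lambda'=\langle\tau\rangle\Lambda(I)$ is a locally finite family of disjoint hyperplanes.

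Let $\mathcal{T}$ be its dual tree, whose edges are these hyperplanes and whose vertices are the complementary regions. The group $\Lambda'$ acts on $\mathcal{T}$, transitively on the edges. As $\Lambda'$ is cocompact, no region contains arbitrarily large balls. So every region has at least three walls.

For a representative of each of the finitely many $\Lambda'$-orbits of vertices, choose three walls $v_1^\perp,v_2^\perp,v_3^\perp$ with $v_a \in \Lambda' u$. Choose an ideal $J \subseteq I$ of finite index modulo which the following vectors remain non-zero: all the $v_a \pm v_b$ with $a \neq b$, the vector $2u$ and, if $\tau \neq 1$, the vectors $u \pm \tau u$. Put $\Delta=\Lambda(J)$. Since $\Delta$ is normal in $\Lambda'$, it acts on $\mathcal{T}$ without inversion, and $\mathcal{G}=\Delta\backslash\mathcal{T}$ is a finite connected graph whose vertices all have valence at least $3$. If $\tau \neq 1$, it acts non-trivially on $\mathcal{G}$.

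The free group $E=\pi_1(\mathcal{G})$ is non-abelian. There is a natural surjection $\Delta \to E$, and the composite map $\Delta \to E^{\rm ab}=H_1(\mathcal{G},\Zz)$ is $\tau$-equivariant. Suppose that $\tau \neq 1$ acts trivially on $H_1(\mathcal{G},\Zz)$. By the Lefschetz formula, its fixed locus has the same Euler characteristic as $\mathcal{G}$. But this locus is a proper subgraph of the barycentric subdivision of $\mathcal{G}$. That graph is connected, has no vertex of valence $1$ and is not a cycle, so passing to a proper subgraph removes more edges than vertices. This contradiction proves the lemma.
\end{proof}

We also need a fact about free groups.

\begin{lemma} \label{lem:free}
Let $E$ be a free group of rank at least $3$. If $\alpha \in \Aut(E)$ preserves the kernel of every surjection of $E$ onto a non-abelian free group, then $\alpha$ acts trivially on $E^{\rm ab}$.
\end{lemma}

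\begin{proof}
Every primitive vector of $E^{\rm ab}$ is the image of a member of a basis of $E$, and killing this member leaves a non-abelian free group. So $\alpha$ fixes every primitive vector up to sign, and acts on $E^{\rm ab}$ by $\pm 1$.

Suppose that it acts by $-1$. Let $x_1,\dots,x_d$ be a basis of $E$. For $m \in \Zz$, define a surjection $\psi_m$ of $E$ onto the free group on $a,b$ by sending $x_1,x_2,x_3$ to $a,b,[a,b]^m$ and the other $x_i$ to $1$. Its kernel contains $w_m=x_3[x_1,x_2]^{-m}$. Write $\alpha(x_3)=x_3^{-1}z$ with $z \in [E,E]$, and compute in the largest nilpotent quotients of class $2$. There $\alpha$ fixes $[x_1,x_2]$, and $\psi_m(z)=[a,b]^c$ for an integer $c$ independent of $m$. Hence $\psi_m(\alpha(w_m))=[a,b]^{c-2m}$. This cannot be trivial for both $m=0$ and $m=1$.
\end{proof}

The two lemmas combine as follows.

\begin{lemma} \label{lem:D}
There are normal subgroups $\Delta \subseteq D$ of finite index in $\Lambda$ such that:

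\noindent
{\rm (1)} $D$ is torsion-free and there is a surjection $\rho:D \to \Gamma$,

\noindent
{\rm (2)} for each $\lambda \in \Lambda \setminus D$, there are $x \in \Delta$ and a surjection $\psi$ of $D$ onto a non-abelian free group with $\psi(x)=1$ and $\psi(\lambda x \lambda^{-1}) \neq 1$.
\end{lemma}

\begin{proof}
Being cocompact, $\Lambda$ has finitely many conjugacy classes of elements of prime order. Apply Lemma \ref{lem:tree} to a representative $\tau$ of each class and to $\tau=1$. The conclusion of that lemma persists when the subgroup is replaced by a smaller normal subgroup of finite index and the free group by its image, because $E^{\rm ab}$ is torsion-free. The rank of the image can be made as large as we wish in this way. So we get a single group $\Delta$ and surjections $\varphi_\tau:\Delta \to E_\tau$ as in Lemma \ref{lem:tree}, with each $E_\tau$ of rank at least $\max(3,|\Gamma|)$.

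Call a surjection of $\Delta$ onto a non-abelian free group {\it admissible} if it factors through a surjection onto a free group of rank at least $3$. Conjugation by $\Lambda$ permutes the kernels of the admissible surjections. Let $D$ be the group of those elements which normalize all these kernels. It is normal in $\Lambda$ and contains $\Delta$.

Let $\varphi:\Delta \to E$ be a surjection onto a free group of rank at least $3$. Each $\lambda \in D$ induces an automorphism $\alpha_\lambda$ of $E$, which acts trivially on $E^{\rm ab}$ by Lemma \ref{lem:free}. Taking $\varphi=\varphi_\tau$, we see that $D$ contains none of the representatives $\tau \neq 1$. Since $D$ is normal, it is torsion-free.

Return to a general $\varphi$. Some positive power of $\alpha_\lambda$ is inner, and the kernel of $\Out(E) \to \GL(E^{\rm ab})$ is torsion-free by a theorem of Baumslag and Taylor \cite{BT68}. So $\alpha_\lambda$ is inner. As $E$ has trivial center, $\lambda \mapsto \alpha_\lambda$ defines a homomorphism $D \to E$ extending $\varphi$. It follows that every admissible surjection extends to $D$. In particular, $D$ surjects onto $E_1$, hence onto $\Gamma$. This proves (1).

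If $\lambda \notin D$, it fails to normalize the kernel $N$ of some admissible surjection $\psi$. Since a positive power of $\lambda$ normalizes $N$, we have $\lambda N \lambda^{-1} \not\subseteq N$. Extending $\psi$ to $D$ gives (2).
\end{proof}

We can now construct $M$. Let $\Delta_0$ be a normal subgroup of finite index of $\Lambda$ contained in $\Delta \cap \ker\rho$. Let $\lambda_1,\dots,\lambda_s$ represent the non-trivial cosets of $D$ in $\Lambda$, and attach $x_j$ and $\psi_j$ to $\lambda_j$ by Lemma \ref{lem:D}(2). Free groups are torsion-free, so we may replace $x_j$ by a power and assume that $x_j \in \Delta_0$.

Identify the target of $\psi_j$ with a subgroup of finite index of $\PSL_2(\Zz)$ and reduce modulo a prime $p_j$. This gives a homomorphism
$$\theta_j:D \to Q_j=\PSL_2(\Ff_{p_j}).$$
Take the $p_j$ distinct and large enough. Then the $Q_j$ are pairwise non-isomorphic non-abelian simple groups, $\theta_j(\Delta_0)=Q_j$, and
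\begin{equation} \label{eq:detect}
\theta_j(x_j)=1, \qquad \theta_j(\lambda_j x_j \lambda_j^{-1}) \neq 1.
\end{equation}
By Goursat's lemma, $\theta=(\theta_1,\dots,\theta_s)$ maps $\Delta_0$ onto $Q=Q_1 \times \dots \times Q_s$. Let $V \leq Q$ be the product of the subgroups of upper triangular matrices. It is self-normalizing and contains no non-trivial normal subgroup of $Q$. For $H \leq \Gamma$, put
$$\Pi_H=\theta^{-1}(V) \cap \rho^{-1}(H) \leq D.$$
Since $\theta(\Delta_0)=Q$ and $\rho(\Delta_0)=1$, the map $\rho$ induces an isomorphism $\Pi_\Gamma/\Pi_1 \cong \Gamma$. As $D$ is torsion-free, $\Gamma$ acts freely on the closed hyperbolic manifold $M=\Pi_1\backslash\Hh^n$, and $M/H=\Pi_H\backslash\Hh^n$.

To check rigidity, let $\lambda \in \Lambda$ conjugate $\Pi_H$ onto $\Pi_{H'}$. We must show that $\lambda \in \Pi_\Gamma$. Intersecting with $\Delta_0$, we see that $\lambda$ normalizes
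$$U=\Delta_0 \cap \theta^{-1}(V).$$
It then normalizes the largest normal subgroup of $\Delta_0$ contained in $U$, which is $\Delta_0 \cap \ker\theta$. So it induces an automorphism of $Q$. The simple factors of $Q$ being pairwise non-isomorphic, $\lambda$ normalizes $\Delta_0 \cap \ker\theta_j$ for every $j$. This subgroup is normalized by $D$ but, by \eqref{eq:detect}, not by $\lambda_j$. Hence $\lambda \notin \lambda_j D$ for every $j$, that is, $\lambda \in D$. Finally, $\theta(\lambda)$ normalizes $\theta(U)=V$, so it lies in $V$. Thus $\lambda \in \Pi_\Gamma$, as required.
\end{proof}

\begin{thebibliography}{AKMS19}

\bibitem[AKMS19]{AKMS19}
D.~Arapura, J.~Katz, D.~B.~McReynolds and P.~Solapurkar, {\it Integral Gassman equivalence of algebraic and hyperbolic manifolds}, Math. Z. {\bf 291} (2019).

\bibitem[Bab78]{Bab78}
L.~Babai, {\it Automorphism group and category of cospectral graphs}, Acta Math. Acad. Sci. Hungar. {\bf 31} (1978).

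\bibitem[BT68]{BT68}
G.~Baumslag and T.~Taylor, {\it The centre of groups with one defining relator}, Math. Ann. {\bf 175} (1968).

\bibitem[BL05]{BL05}
M.~Belolipetsky and A.~Lubotzky, {\it Finite groups and hyperbolic manifolds}, Invent. Math. {\bf 162} (2005).

\bibitem[BHW11]{BHW11}
N.~Bergeron, F.~Haglund and D.~T.~Wise, {\it Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. {\bf 83} (2011).

\bibitem[Bra23]{Bra23}
D.~Bragg, {\it Automorphism groups of curves over arbitrary fields}, preprint, 2023.

\bibitem[FK78]{FK78}
E.~Fried and J.~Koll\'ar, {\it Automorphism groups of algebraic number fields}, Math. Z. {\bf 163} (1978).

\bibitem[Fri80]{Fri80}
M.~Fried, {\it A note on automorphism groups of algebraic number fields}, Proc. Amer. Math. Soc. {\bf 80} (1980).

\bibitem[FJ08]{FJ08}
M.~Fried and M.~Jarden, {\it Field arithmetic}, third edition, Springer, 2008.

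\bibitem[Gas26]{Gas26}
F.~Gassmann, {\it Bemerkungen zur vorstehenden Arbeit von Hurwitz}, Math. Z. {\bf 25} (1926).

\bibitem[Gre74]{Gre74}
L.~Greenberg, {\it Maximal groups and signatures}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies {\bf 79}, 1974.

\bibitem[GPS88]{GPS88}
M.~Gromov and I.~Piatetski-Shapiro, {\it Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES {\bf 66} (1988).

\bibitem[Koj88]{Koj88}
S.~Kojima, {\it Isometry transformations of hyperbolic $3$-manifolds}, Topology Appl. {\bf 29} (1988).

\bibitem[LP18]{LP18}
F.~Legrand and E.~Paran, {\it Automorphism groups over Hilbertian fields}, J. Algebra {\bf 503} (2018).

\bibitem[Lub96]{Lub96}
A.~Lubotzky, {\it Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups {\bf 1} (1996).

\bibitem[MV83]{MV83}
D.~J.~Madden and R.~C.~Valentini, {\it The group of automorphisms of algebraic function fields}, J. Reine Angew. Math. {\bf 343} (1983).

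\bibitem[Mar91]{Mar91}
G.~A.~Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mil76]{Mil76}
J.~J.~Millson, {\it On the first Betti number of a constant negatively curved manifold}, Ann. of Math. {\bf 104} (1976).

\bibitem[Per77]{Per77}
R.~Perlis, {\it On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory {\bf 9} (1977).

\bibitem[Pra17]{Pra17}
D.~Prasad, {\it A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. {\bf 312} (2017).

\bibitem[Sco93]{Sco93}
L.~L.~Scott, {\it Integral equivalence of permutation representations}, in: Group theory (Granville, OH, 1992), World Scientific, 1993.

\bibitem[Sti09]{Sti09}
H.~Stichtenoth, {\it Algebraic function fields and codes}, second edition, Springer, 2009.

\bibitem[Sun85]{Sun85}
T.~Sunada, {\it Riemannian coverings and isospectral manifolds}, Ann. of Math. {\bf 121} (1985).

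\bibitem[Sut21]{Sut21}
A.~V.~Sutherland, {\it Stronger arithmetic equivalence}, Discrete Anal. (2021).

\bibitem[Tak80]{Tak80}
T.~Takahashi, {\it On automorphism groups of global fields}, S\=ugaku {\bf 32} (1980).

\end{thebibliography}

\end{document}
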